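\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}

\title{Twist spins determine their $1$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all twist spins: for $n\ge 2$, the $n$-twist spin of a non-trivial oriented $1$-knot $k$ determines both $n$ and $k$. More generally, we classify all branched twist spins and their connected sums. As applications, we determine their symmetries, show that none with $n\ge 3$ is determined by its exterior, and decide exactly which twist spins share a knot quandle.
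\end{abstract}

\maketitle

\section{Introduction}

In this paper, $1$-knots in $S^3$ and $2$-knots in $S^4$ are smooth and oriented. Two knots are \textit{equivalent}, written $\cong$, if an orientation-preserving homeomorphism of the ambient sphere carries one to the other as oriented knots. We write $-K$ for $K$ with its orientation inverted, and $K!$ for the mirror image of $K$. Zeeman \cite{Ze} constructed a $2$-knot $\tau^n(k)$, the \textit{$n$-twist spin}, from a $1$-knot $k$ and an integer $n$. Negative $n$ gives nothing new, $\tau^1(k)$ is trivial, and $\tau^0$ identifies some different $1$-knots \cite{Go76b,Ro}. We ask how much of $k$ is lost when $n\ge2$.

For non-trivial $1$-knots $k,k'$ and integers $n,n'\ge 2$, consider four conditions:
\begin{enumerate}
\item[(a)] $\tau^n(k)$ and $\tau^{n'}(k')$ have isomorphic knot groups.
\item[(b)] $\tau^n(k)$ and $\tau^{n'}(k')$ have isomorphic knot quandles.
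\item[(c)] $\tau^n(k)\cong\tau^{n'}(k')$.
\item[(d)] $n=n'$ and $k\cong k'$.
\end{enumerate}
Each condition implies the one above it. Tanaka and Taniguchi \cite{TT} showed that (a) does not imply (b), that (b) implies $n=n'$, and that (c) implies (d) when the knot quandles are finite. Our main result, Theorem~\ref{theo:main}, is that \textit{{\rm (c)} always implies {\rm (d)}}. Thus nothing is lost, not even an orientation.

The theorem holds for all branched twist spins $\tau^{n,s}(k)$: they are classified by the oriented $1$-knot $k$ and the fraction $s/n\in(0,1)$. Together with the spun knots, which are treated in Appendix~\ref{app:spun}, these are the non-trivial $2$-knots invariant under a circle action on $S^4$ (see \cite{Pao,FI}). We also obtain the following.
\begin{itemize}
\item Connected sums of branched twist spins factor uniquely (Theorem~\ref{theo:sum}).
\item For $n\ge2$, the only orientation symmetries of $\tau^n(k)$ are those that Litherland \cite{Li} derived from symmetries of $k$ (Corollary~\ref{cor:sym}).
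\item For $n\ge3$, no $\tau^{n,s}(k)$ is determined by its exterior (Corollary~\ref{cor:gluck}).
\item Condition (b) is equivalent to an explicit condition on the prime factors of $k$ and $k'$ (Theorem~\ref{theo:quandle}).
\end{itemize}

\begin{remark}
The closest earlier results are as follows. Fukuda \cite{Fu} showed that $\tau^{n,s}(k)$ determines $n$. For fixed $(n,s)$, Fukuda and Ishikawa \cite{FI} recovered a prime non-torus knot $k$ from the knot group of $\tau^{n,s}(k)$, up to mirror image and inversion, if $n\ge3$, or if $n=2$ and $k$ is a satellite knot or Conway reducible. Hillman \cite{Hi} treated torus knots, obtained for them a restriction on $s$, and proved that a group belongs to only finitely many branched twist spins. Cases with finite knot quandle were settled in \cite{Pl83,JKM,TT}. Knot groups and knot quandles cannot give the full classification. For example, the $n$-twist spins of the square knot and the granny knot satisfy (b) for every $n$, and their equivalence for $n\ge4$ is left undecided in \cite[Remark 1.1]{TT}.

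The converse of Litherland's theorem was proved in part by Gordon \cite{Go03} for several families of prime knots, and in \cite{TT} for finite knot quandles. The general case is recorded as unknown in \cite[Section 4.2]{TT}. Corollary~\ref{cor:gluck} was known for odd $n$ \cite{Go76a,Pl86}, and for torus knots and hyperbolic knots \cite{HP}.
\end{remark}

\begin{remark}
The knot quandle misses two things for each prime factor of $k$: the orientation of its branched covering space, and a framing in $\Z/2$. We recover both from one homotopy class, which passes to connected summands. This class is a variant of familiar bordism invariants; compare the use of Seifert solids in \cite{Ru,Go03} and the canonical class of \cite{FRS}. The use of orbifold groups follows \cite{BZ,FI}, and the splitting of the knot group into summands follows \cite{Hi}.
\end{remark}

Section~\ref{sec:pre} fixes notation and collects known facts. The classification is proved in Section~\ref{sec:class} and applied in Section~\ref{sec:app}. Appendix~\ref{app:rigid} contains the proof of a $3$-dimensional rigidity statement, Proposition~\ref{prop:rigid}, and Appendix~\ref{app:spun} deals with $n=0$.

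\section{Preliminaries}\label{sec:pre}

Let $K$ be a $2$-knot with tubular neighborhood $N(K)=S^2\times D^2$ and exterior $X$. Take a base point on $\partial X=S^2\times S^1$. Let $G=\pi_1(X)$, let $m\in G$ be the positive meridian, and let $\Gamma=[G,G]$, so that $G=\Gamma\rtimes\langle m\rangle$. A homomorphism between knot groups is \textit{marked} if it sends the meridian to the meridian. Objects attached to a second knot $K'$ are given a prime.

The knot quandle $Q(K)$ is the set $\langle m\rangle\backslash G$ with the operation $\langle m\rangle a\ast\langle m\rangle b=\langle m\rangle ab^{-1}mb$. It is connected and has associated group $G$ \cite{Jo,Ma,FR}. Hence $Q(K)\cong Q(K')$ if and only if there is a marked isomorphism $G\to G'$.

If $K\cong K'$, then an equivalence can be chosen to be the identity on $S^2\times D^2$. This follows from the uniqueness of normal bundles \cite[Section 9.3]{FQ}, since $\mathrm{Homeo}^+(S^2)$ is connected and $[S^2,SO(2)]=0$. We always make this choice.

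Let $R_\alpha$ be the rotation of $\R^3$ by $\alpha$ about the third axis, and let $S^1=\R/\Z$. Regluing $N(K)$ by $(y,t)\mapsto(R_{2\pi t}y,t)$ gives the \textit{Gluck twist} $K^*$, a $2$-knot in a homotopy $4$-sphere with the same exterior $X$.

If $K=K_1\#\cdots\#K_r$, then $G$ is the free product of the $G_i$ amalgamated along $\langle m\rangle$, and $\Gamma=\Gamma_1*\cdots*\Gamma_r$. Let $p_i\colon G\to G_i$ be the marked retraction whose kernel is the normal closure of the $\Gamma_j$ with $j\ne i$.

\subsection{Branched twist spins}
Let $k$ be a non-trivial $1$-knot and $n\ge2$. Let $M=M^n_k$ be the oriented $n$-fold cyclic branched covering space of $k$, and $\wt k$ the preimage of $k$. Let $g$ be the covering transformation that rotates by $2\pi/n$ about the oriented circle $\wt k$. Choose $x\in\wt k$ and an oriented chart $D^3\subset M$ centered at $x$, in which $\wt k$ is the positively directed third axis and $g=R_{2\pi/n}$. For an integer $s$ prime to $n$, put
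\[
W=(M\times\R)\big/\big((y,t+1)\sim(g^s(y),t)\big).
\]
The formula
\begin{equation}\label{eq:framing}
[y,t]\longmapsto (R_{2\pi st/n}\,y,\ t)
\end{equation}
identifies the image of $D^3\times\R$ in $W$ with $D^3\times S^1$. Replacing this piece by $S^2\times D^2$ yields a manifold diffeomorphic to $S^4$ \cite{Ze,Pao}; see also \cite{Pl84}. The sphere $S^2\times\{0\}$ is the \textit{branched twist spin} $\tau^{n,s}(k)$, and $\tau^{n,1}(k)=\tau^n(k)$.

We orient $S^4$ by $M\times\R$, and we orient the knot so that $m$ runs in the positive $t$-direction. Another convention would replace $k$ throughout by $-k$, $k!$ or $-k!$, which affects none of our statements. We have $G=\pi_1(W)$ and $\Gamma=\pi_1(M,x)$. If $\varphi$ denotes the automorphism of $\Gamma$ induced by $g$, then $m^{-1}\gamma m=\varphi^s(\gamma)$ for $\gamma\in\Gamma$.

The following identities are known \cite{Li,Pl84,Hi}:
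\begin{gather}
\tau^{n,s+2n}(k)\cong\tau^{n,s}(k),\qquad \tau^{n,s\pm n}(k)\cong\tau^{n,s}(k)^*,\qquad \tau^{n,-s}(-k)\cong\tau^{n,s}(k),\label{eq:s}\\
\tau^{n,s}(k)!\cong\tau^{n,s}(-k),\qquad -\tau^{n,s}(k)\cong\tau^{n,s}(k!),\label{eq:sym}\\
\tau^{n,s}(k_1\#k_2)\cong\tau^{n,s}(k_1)\#\tau^{n,s}(k_2).\label{eq:add}
\end{gather}
The identities \eqref{eq:s} are read off from \eqref{eq:framing}. In each of them the two sides have the very same $W$ and $X$; note that inverting $k$ inverts both $g$ and the sense of $R_\alpha$. The identities \eqref{eq:sym} follow by reversing $t$, or both $t$ and the orientation of $M$.

Call $(n,s)$ \textit{reduced} if $n$ and $s$ are coprime and $0<s<n$. By \eqref{eq:s}, every branched twist spin can be written with a reduced pair.

\subsection{Cyclic branched covering spaces}
We use four known facts.
\begin{enumerate}
\item[(F1)] The automorphism $\varphi$ has order $n$ \cite[Proposition 3.2]{TT}.
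\item[(F2)] If $k$ is prime, then $M$ is irreducible \cite{MY,Sa}. Hence $\Gamma$ is freely indecomposable and is neither trivial nor infinite cyclic. Moreover $\pi_2(M)=0$, and $M$ is aspherical if $\Gamma$ is infinite.
\item[(F3)] Let $\Gamma$ be finite and $n\ge3$. Then $g$ is an isometry of a spherical metric on $M$. Up to mirror image, $(k,n)$ is $(t_{2,3},3)$, $(t_{2,3},4)$, $(t_{2,3},5)$ or $(t_{2,5},3)$, where $t_{p,q}$ is the torus knot. The group $\Gamma$ is $Q_8$, $T^*$, $I^*$ or $I^*$ respectively (quaternion, binary tetrahedral, binary icosahedral).
\item[(F4)] Let $\Gamma$ be finite and $n=2$. Then $k$ is a $2$-bridge knot, and $\Gamma$ is cyclic, or $k$ is a Montesinos knot of type $(2,3,3)$ or $(2,3,5)$, and $\Gamma$ is not cyclic. The knot $k$ is invertible and is determined by the oriented manifold $M$.
\end{enumerate}
The lists in (F3) and (F4) come from the orbifold theorem and \cite{Du}; see \cite[Section 4]{TT}. The last sentence of (F4) follows by comparing the classification of these knots \cite[Chapter 12]{BZH} with that of oriented lens spaces and Seifert manifolds. In the situation of (F4) we call $(k,n)$ \textit{exceptional}.

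\section{Classification of branched twist spins}\label{sec:class}

This section proves the following two theorems.

\begin{theo}\label{theo:main}
Let $k,k'$ be non-trivial $1$-knots and let $(n,s),(n',s')$ be reduced pairs. Then $\tau^{n,s}(k)\cong\tau^{n',s'}(k')$ if and only if $n=n'$, $s=s'$ and $k\cong k'$. In particular, for $n,n'\ge2$, we have $\tau^n(k)\cong\tau^{n'}(k')$ if and only if $n=n'$ and $k\cong k'$.
\end{theo}

A \textit{prime triple} $(k,n,s)$ consists of a prime $1$-knot $k$ and a reduced pair $(n,s)$.

\begin{theo}\label{theo:sum}
Let $(k_i,n_i,s_i)$ and $(k'_j,n'_j,s'_j)$ be prime triples, and suppose that
\[
\tau^{n_1,s_1}(k_1)\#\cdots\#\tau^{n_r,s_r}(k_r)\ \cong\ \tau^{n'_1,s'_1}(k'_1)\#\cdots\#\tau^{n'_{r'},s'_{r'}}(k'_{r'}).
\]
Then $r=r'$ and, after renumbering, $n_i=n_i'$, $s_i=s'_i$ and $k_i\cong k'_i$ for all $i$.
\end{theo}

Equivalent $1$-knots give diffeomorphic branched twist spins, so the smooth classification is the same.

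\subsection{The fundamental class}
Let $K$ be a $2$-knot. Choose a $K(G,1)$-complex $BG$ in which $m$ is represented by a subcomplex $S^1$, and put $Y=BG/S^1$. Since $m$ normally generates $G$, $H_1(G)=\Z$ and $H_2(G)=0$, the space $Y$ is $2$-connected. Also $H_i(Y)=H_i(G)$ for $i\ge3$.

There is a map $u\colon X\to BG$ that induces the identity of $G$ and restricts to the projection $\partial X=S^2\times S^1\to S^1$. It is unique up to homotopy relative to $\partial X$, because $BG$ is aspherical. The \textit{fundamental class} $[K]\in\pi_4(Y)$ is the class of
\[
S^4\xrightarrow{\ c\ }X/\partial X\xrightarrow{\ \bar u\ }Y,
\]
where $c$ collapses $N(K)$ and $\bar u$ is induced by $u$. A marked homomorphism $\theta\colon G\to G'$ gives a map $BG\to BG'$ extending the identity of $S^1$, unique up to homotopy relative to $S^1$. It therefore gives $\theta_*\colon\pi_4(Y)\to\pi_4(Y')$. If $\theta$ is induced by an equivalence of $K$ with $K'$, then $\theta_*[K]=[K']$.

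\begin{lemm}\label{lemm:sum}
If $K=K_1\#\cdots\#K_r$, then $(p_i)_*[K]=[K_i]$.
\end{lemm}
\begin{proof}
Tie the other summands into $K_i$ inside a small ball, so that $N(K)$ lies in the interior of $N(K_i)$. Then $X=X_i\cup A$, where $A=X\cap N(K_i)$. A map $X\to S^1$ inducing the abelianization can be chosen to be the projection on both $\partial X$ and $\partial X_i$. Use this map on $A$, and use $u_i$ on $X_i$. The result is a map $X\to BG_i$ that induces $p_i$ and is the projection on $\partial X$. Hence the associated map $S^4\to Y_i$ represents $(p_i)_*[K]$. But this map is constant on $N(K_i)$ and is given by $u_i$ on $X_i$, so it represents $[K_i]$.
\end{proof}

\begin{lemm}\label{lemm:ori}
Let $K,K'$ be branched twist spins, and let $\theta\colon G\to G'$ be a marked isomorphism with $\theta_*[K]=[K']$. Then $\theta$ carries the image of $[M]$ in $H_3(\Gamma)$ to the image of $[M']$ in $H_3(\Gamma')$.
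\end{lemm}
\begin{proof}
Extend $u$ over $W=X\cup(D^3\times S^1)$ by the projection to $S^1$. The Hurewicz image of $[K]$ in $H_4(Y)=H_4(G)$ is then $u_*[W]$. The boundary map $H_4(G)\to H_3(\Gamma)$ of the Wang sequence is natural for marked homomorphisms. By comparison with the Wang sequence of $W\to S^1$, it sends $u_*[W]$ to the image of $[M]$, up to a universal sign.
\end{proof}

The knots $K$ and $K^*$ have the same $X$ and the same $u$, so $[K]$ and $[K^*]$ lie in the same group.

\begin{prop}\label{prop:gluck}
Let $K=\tau^{n,s}(k)$, where $k$ is prime and $(k,n)$ is not exceptional. Then $[K]\ne[K^*]$ in $\pi_4(Y)$.
\end{prop}
\begin{proof}
For a $2$-connected complex $Z$, there is a natural exact sequence \cite{Wh}
\begin{equation}\label{eq:wh}
H_5(Z)\longrightarrow H_3(Z)\otimes\Z/2\xrightarrow{\ \eta\ }\pi_4(Z)\longrightarrow H_4(Z),
\end{equation}
whose last map is the Hurewicz map. The space $Z=X/\partial X$ is simply connected. By duality, $H_2(Z)=0$ and $H_3(Z)\cong\Z$. Let $c,c^*\in\pi_4(Z)$ be the collapsing maps for $K$ and $K^*$. They have the same Hurewicz image $[X,\partial X]$.

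We first show that $c\ne c^*$. Take a collar $S^2\times S^1\times[0,1]$ of $\partial X$. Project it to $S^2\times[0,1]$, and then to the reduced suspension $S^3$ of $S^2$, based at the south pole. Extending by a constant gives a map $v\colon Z\to S^3$. The preimage of a suitable regular value is the circle $C=\{\text{north pole}\}\times S^1\times\{1/2\}$ with its product framing. In the ambient sphere of $K$, the circle $C$ bounds a meridian disk, and this disk is a framed null-bordism. So $v\circ c=0$. The Gluck twist fixes the poles, so $C$ also bounds a meridian disk in the ambient sphere of $K^*$. The framing given by that disk differs from the product framing by one full rotation. By the Pontryagin--Thom construction, $v\circ c^*$ is the non-zero element of $\pi_4(S^3)$. Thus $c\neq c^*$, and by \eqref{eq:wh} we have $c^*-c=\eta(z\otimes1)$ for a generator $z$ of $H_3(Z)$.

By the naturality of \eqref{eq:wh}, it now suffices to show that $\bar u_*z\otimes1\ne0$ in $H_3(G)\otimes\Z/2$ and that $H_5(G)=0$.

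We have $H_3(Z)=H_3(W,D^3\times S^1)=H_3(W)$, and this group is generated by the fiber $[M]$. Since $\pi_2(W)=0$, the map $H_3(W)\to H_3(G)$ is onto. The group $H_3(\Gamma)$ is generated by the image of $[M]$, so $\varphi$ acts trivially on it. By the Wang sequence, $H_3(\Gamma)\to H_3(G)$ is injective. Hence $\bar u_*z$ generates $H_3(G)\cong H_3(\Gamma)$. This group is $\Z$ if $\Gamma$ is infinite. Otherwise it is $\Z/|\Gamma|$, and $|\Gamma|$ is even by (F3). In both cases $\bar u_*z\otimes 1\ne0$.

If $\Gamma$ is infinite, then $W$ is an aspherical $4$-manifold, so $H_5(G)=0$. If $\Gamma$ is finite, then $H_5(G)$ is finite by the Wang sequence. The map $W\to BG$ is an oriented fibration with homotopy fiber $S^3$, and its Gysin sequence contains $0=H_5(W)\to H_5(G)\to H_1(G)=\Z$. So again $H_5(G)=0$.
\end{proof}

\subsection{Prime summands}
The next proposition is proved in Appendix~\ref{app:rigid}.

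\begin{prop}\label{prop:rigid}
Let $k,k'$ be prime, let $s,s'$ be prime to $n$, and suppose that $(k,n)$ is not exceptional. Let $\theta\colon\pi_1(M^n_k,x)\to\pi_1(M^n_{k'},x')$ be an isomorphism with $\theta\varphi^s=\varphi'^{\,s'}\theta$. If these groups are finite, assume also that $\theta_*[M]=\pm[M']$ in $H_3(\Gamma')$. Then $\theta$ is induced by a diffeomorphism $h\colon(M,x)\to(M',x')$ with $hg^s=g'^{\,s'}h$.
\end{prop}

\begin{prop}\label{prop:prime}
Let $K=\tau^{n,s}(k)$ and $K'=\tau^{n',s'}(k')$ for prime triples. Let $\theta\colon G\to G'$ be a marked isomorphism with $\theta_*[K]=[K']$. Then $n=n'$. If $(k,n)$ is not exceptional, then also $s=s'$ and $k\cong k'$.
\end{prop}
\begin{proof}
Since $\theta$ is marked, $\theta\varphi^s=\varphi'^{\,s'}\theta$ on $\Gamma$. Hence $n=n'$ by (F1).

Suppose that $(k,n)$ is not exceptional. By Lemma~\ref{lemm:ori} and Proposition~\ref{prop:rigid}, $\theta|_\Gamma$ is induced by a based diffeomorphism $h$ with $hg^s=g'^{\,s'}h$. The order of $[M']$ in $H_3(\Gamma')$ is infinite or at least $8$, so Lemma~\ref{lemm:ori} shows that $h$ preserves orientation. It carries the fixed point set $\wt k$ of $g^s$ to $\wt k'$.

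\medskip
\underline{Case 1.} Suppose that $h$ preserves the directions of these circles. Comparing rotation angles at the base points gives $s\equiv s'\pmod n$, and so $s=s'$. Moreover $h$ descends to an equivalence of $k$ with $k'$.

\medskip
\underline{Case 2.} Suppose that $h$ reverses the directions. Now $s\equiv-s'\pmod n$, so $-s'=s-n$. By \eqref{eq:s}, we may write $K'=\tau^{n,s-n}(-k')$ without changing $W'$, $X'$ or $[K']$. Take the chart $D^3\subset M'$ that belongs to $-k'$. In the two charts, $dh_x$ commutes with $R_{2\pi/n}$, preserves orientation, and preserves the direction of the axis. The linear maps with these properties form a connected group. So, after an equivariant isotopy fixing $x$, we may assume that $h$ is the identity on $D^3$.

Then $h\times\mathrm{id}_\R$ induces a diffeomorphism $W\to W'$. It respects the identifications \eqref{eq:framing} for the parameter $s-n$, and it induces $\theta$ on fundamental groups. It therefore gives an equivalence of $\tau^{n,s-n}(k)=K^*$ with $K'$ inducing $\theta$. Thus $\theta_*[K^*]=[K']=\theta_*[K]$. This contradicts Proposition~\ref{prop:gluck}, so Case 2 does not occur.
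\end{proof}

\begin{lemm}\label{lemm:match}
Let $K=K_1\#\cdots\#K_r$ and $K'=K'_1\#\cdots\#K'_{r'}$, where all summands are branched twist spins of prime knots. Let $\theta\colon G\to G'$ be a marked isomorphism. Then $r=r'$ and, after renumbering, there are marked isomorphisms $\theta_i\colon G_i\to G'_i$ with $\theta_ip_i=p'_i\theta$.
\end{lemm}
\begin{proof}
The map $\theta$ restricts to an isomorphism $\Gamma_1*\cdots*\Gamma_r\to\Gamma'_1*\cdots*\Gamma'_{r'}$. By (F2) and the Kurosh subgroup theorem, $r=r'$ and, after renumbering, each $\theta(\Gamma_i)$ is conjugate to $\Gamma'_i$. Hence $\theta(\ker p_i)=\ker p'_i$, and $\theta$ descends to $\theta_i$.
\end{proof}

\subsection{Proofs of the theorems}
For the exceptional summands we need one more invariant. The \textit{closed fiber} of a fibered $2$-knot is its oriented fiber capped off with a ball. The closed fiber of $\tau^{n,s}(k)$ is $M^n_k$, and closed fibers add under connected sum. We use Turaev's theorem \cite[Theorem 1.4]{Tu}, combined with geometrization, in the form given in \cite[Theorem C]{HJ}: closed orientable $3$-manifolds whose products with $\R$ are homeomorphic are diffeomorphic.

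\begin{lemm}\label{lemm:fiber}
The closed fibers $M,M'$ of equivalent fibered $2$-knots are diffeomorphic by an orientation-preserving map.
\end{lemm}
\begin{proof}
Let $P=L(p,1)$, with $p\ge3$ so large that neither $P$ nor $-P$ is a summand of $M$ or $M'$. Let $P^\circ$ be $P$ with an open ball removed. The homeomorphism $X\to X'$ is the identity on $S^2\times S^1$, so it extends to
\[
X\cup(P^\circ\times S^1)\longrightarrow X'\cup(P^\circ\times S^1).
\]
These manifolds fiber over $S^1$ with fibers $M\#P$ and $M'\#P$. Passing to infinite cyclic covers and applying Turaev's theorem gives a diffeomorphism $M\#P\to M'\#P$. The manifold $P$ has no orientation-reversing diffeomorphism. By the uniqueness of oriented prime decompositions \cite{Mi}, our diffeomorphism must therefore preserve orientation, and $P$ can be cancelled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sum}]
Write the two sides as $K=K_1\#\cdots\#K_r$ and $K'=K'_1\#\cdots\#K'_{r'}$. An equivalence gives a marked isomorphism $\theta$ with $\theta_*[K]=[K']$. By Lemma~\ref{lemm:match}, we have $r=r'$ and marked isomorphisms $\theta_i$. By Lemma~\ref{lemm:sum},
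\[
(\theta_i)_*[K_i]=(\theta_i)_*(p_i)_*[K]=(p'_i)_*\theta_*[K]=[K'_i].
\]
Proposition~\ref{prop:prime} gives $n_i=n'_i$ for every $i$. Since also $\Gamma_i\cong\Gamma'_i$, the pair $(k_i,n_i)$ is exceptional if and only if $(k'_i,n'_i)$ is. For the non-exceptional indices, the same proposition gives $s_i=s_i'$ and $k_i\cong k'_i$.

By Lemma~\ref{lemm:fiber}, the oriented manifolds $M_1\#\cdots\#M_r$ and $M'_1\#\cdots\#M'_r$ are diffeomorphic. By (F2), these are prime decompositions. The summands with non-exceptional index already agree as oriented manifolds. By \cite{Mi}, we can renumber the exceptional indices of $K'$ so that the remaining summands agree too. For these indices $(n_i,s_i)=(n'_i,s'_i)=(2,1)$, and $k_i\cong k'_i$ by (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The ``if'' part is clear. For the converse, factor $k$ and $k'$ into prime knots, and apply \eqref{eq:add} and Theorem~\ref{theo:sum}.
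\end{proof}

\section{Applications}\label{sec:app}

Throughout this section, $k$ and $k'$ are non-trivial, and $(n,s)$ and $(n',s')$ are reduced.

\subsection{Symmetries and Gluck twists}
A knot $K$ is \textit{invertible}, \textit{$(+)$-amphicheiral} or \textit{$(-)$-amphicheiral} if it is equivalent to $-K$, $K!$ or $-K!$ respectively. Theorem~\ref{theo:main} and \eqref{eq:sym} give the next two corollaries at once.

\begin{cor}\label{cor:sym}
Let $K=\tau^{n,s}(k)$.
\begin{enumerate}
\item[$(1)$] $K$ is invertible if and only if $k$ is $(+)$-amphicheiral.
\item[$(2)$] $K$ is $(+)$-amphicheiral if and only if $k$ is invertible.
\item[$(3)$] $K$ is $(-)$-amphicheiral if and only if $k$ is $(-)$-amphicheiral.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:unori}
The pairs $(S^4,\tau^{n,s}(k))$ and $(S^4,\tau^{n',s'}(k'))$ are homeomorphic, with no condition on orientations, if and only if $(n,s)=(n',s')$ and $k'$ is equivalent to one of $\pm k$, $\pm k!$.
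\end{cor}

In particular, the $n$-twist spins of the square knot and the granny knot are inequivalent for all $n\ge2$, even with orientations ignored.

\begin{cor}\label{cor:gluck}
Let $K=\tau^{n,s}(k)$. If $n\ge3$, then $K$ and $K^*$ are $2$-knots in $S^4$ with diffeomorphic exteriors, and no homeomorphism of $S^4$ carries one onto the other. If $n=2$, then $K^*\cong K!$, and $K^*\cong K$ if and only if $k$ is invertible.
\end{cor}
\begin{proof}
By \eqref{eq:s}, we have $K^*\cong\tau^{n,n-s}(-k)$. Since $n$ and $s$ are coprime, $n-s=s$ only when $n=2$. Apply Corollary~\ref{cor:unori} for $n\ge3$, and \eqref{eq:sym} and Theorem~\ref{theo:main} for $n=2$.
\end{proof}

\subsection{Classification of knot quandles of twist spins}

\begin{theo}\label{theo:quandle}
Let $k=k_1\#\cdots\#k_r$ and $k'=k'_1\#\cdots\#k'_{r'}$ be prime factorizations. Then $Q(\tau^n(k))\cong Q(\tau^{n'}(k'))$ if and only if $n=n'$, $r=r'$ and, after renumbering, the following holds for each $i$.
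\begin{enumerate}
\item[$(1)$] If $n\ge3$, then $k'_i$ is equivalent to $k_i$ or $-k_i!$.
\item[$(2)$] If $n=2$, then $k'_i$ is equivalent to one of $\pm k_i$, $\pm k_i!$, or $k_i$ and $k'_i$ are $2$-bridge knots with the same determinant.
\end{enumerate}
\end{theo}
\begin{proof}
The marked group of a connected sum is the amalgam of those of its summands. By Lemma~\ref{lemm:match}, we may therefore assume that $k$ and $k'$ are prime. The quandles are isomorphic exactly when there is an isomorphism $\theta\colon\Gamma\to\Gamma'$ with $\theta\varphi=\varphi'\theta$.

Replacing $k$ by $-k!$ reverses the orientation of $M$ and leaves $g$ unchanged. For $n=2$, the map $g$ does not depend on any orientation. For $n=2$ and a $2$-bridge knot of determinant $p$, we have $\Gamma=\Z/p$ and $\varphi=-1$. This proves the ``if'' part.

Conversely, suppose that $\theta$ exists. Then $n=n'$ by (F1). If $\Gamma$ is infinite, Proposition~\ref{prop:rigid} gives $h$ with $hg=g'h$, and $h$ descends to a homeomorphism $(S^3,k)\to(S^3,k')$. For $n\ge3$, the map $h$ respects the sense of rotation, so it preserves both orientations or reverses both. This gives (1) and (2).

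If $\Gamma$ is finite and $n\ge3$, then $n$ and $\Gamma$ determine the invertible knot $k$ up to mirror image, by (F3). Finally let $\Gamma$ be finite and $n=2$. If $\Gamma$ is cyclic, then both knots are $2$-bridge knots of determinant $|\Gamma|$. If not, then $\Gamma$ determines the spherical manifold $M$ up to diffeomorphism \cite[Chapter 2]{AFW}, and (F4) determines $k$ up to mirror image.
\end{proof}

\begin{remark}
When no summand is exceptional, the proof of Theorem~\ref{theo:sum} uses only the marked group and the fundamental class. So for $n\ge3$, the knot quandle becomes a complete invariant of branched twist spins once the fundamental class is added to it.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:rigid}}\label{app:rigid}

Let $\wt M$ be the universal cover of $M$, let $\wt x$ be a lift of $x$, and let $\wt g$ be the lift of $g$ fixing $\wt x$. The lifts of the powers of $g$ form the orbifold group $E=\Gamma\rtimes\langle\wt g\rangle$. The following lemma is essentially known; see \cite{Zi,Ta,BZ,LR}. We include a proof because we need to realize a prescribed isomorphism.

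\begin{lemm}\label{lemm:orb}
Suppose that $M$ and $M'$ are aspherical. For every isomorphism $\psi\colon E\to E'$ with $\psi(\Gamma)=\Gamma'$, there is a $\psi$-equivariant diffeomorphism $\wt M\to\wt M'$.
\end{lemm}

We use three standard results.
\begin{enumerate}
\item[(G1)] Let a finite group act smoothly on a closed orientable aspherical $3$-manifold, preserving orientation. If the manifold is geometric, the action preserves a geometric structure. Otherwise it preserves a system of JSJ tori and geometric structures on the pieces \cite{MS,BP,DL}. We truncate hyperbolic pieces along horospheres, and we give Seifert pieces totally geodesic boundary.
\item[(G2)] An isomorphism between lattices in $\mathrm{Isom}(\HH^3)$ is induced by an isometry (Mostow--Prasad). One between crystallographic groups is induced by an affine map (Bieberbach). One between cocompact discrete subgroups of $\mathrm{Isom}(\HH^2)$, reflections allowed, is induced by a diffeomorphism of $\HH^2$ \cite{Mac,ZVC}.
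\item[(G3)] Two diffeomorphisms of $\R^2$ inducing the same isomorphism of orientation-preserving crystallographic groups are equivariantly isotopic. This is Baer's theorem for Euclidean $2$-orbifolds \cite{ZVC}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lemm:orb}]
First, $M$ is not a Sol manifold. For $n=2$, this is because $H^1(M;\Z/2)=0$, whereas the group of a Sol manifold maps onto $\Z$ or $\Z/2*\Z/2$. For $n\ge3$, it follows from (G1), because an orientation-preserving isometry of Sol with a fixed point has order at most two.

If $M$ is geometric, then $M'$ has the same geometry, and we regard $\wt M$ and $\wt M'$ as single \textit{blocks}. Otherwise, the invariant JSJ tori lift to planes that cut $\wt M$ into blocks, arranged in a tree. By Waldhausen's theorem \cite{Wa} and the uniqueness of the JSJ decomposition, $\psi|_\Gamma$ is induced by a homeomorphism that matches the tori. Its lift gives a bijection $B\mapsto B'$ of blocks and a bijection $P\mapsto P'$ of planes, preserving incidence. The stabilizer of a block in $\Gamma$ is non-abelian, while that of a plane is abelian. So different blocks have different stabilizers in $\Gamma$. As $\Gamma$ is normal in $E$, both bijections are $\psi$-equivariant for all of $E$.

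Let $E_B$ be the stabilizer of a block $B$ in $E$. We construct an $E_B$-equivariant diffeomorphism $B\to B'$ that takes each boundary plane $P$ to $P'$.

\medskip
\underline{Case 1.} Suppose that $B$ is hyperbolic. Use the isometry given by (G2), and adjust the sizes of the horoballs equivariantly. The boundary planes are matched because they are determined by their stabilizers.

\medskip
\underline{Case 2.} Suppose that $B$ is Euclidean. If $B=\R^3$, use (G2). Otherwise $B=\R^2\times[-1,1]$ covers the twisted $I$-bundle over the Klein bottle. The group $E_B$ preserves orientation. So it acts faithfully on $\R^2\times\{0\}$ as a crystallographic group, and it acts on $[-1,1]$ by the orientation character of that action. Use the product of the affine map from (G2) with $\pm\mathrm{id}$, choosing the sign to match the boundary planes.

\medskip
\underline{Case 3.} Suppose that $B$ is modeled on $\HH^2\times\R$, $\wt{SL}_2$ or Nil. Then $B$ is a bundle of lines over a base $F$, which is $\R^2$, $\HH^2$, or a convex part of $\HH^2$ bounded by geodesics. The kernel $\langle z\rangle$ of the action of $E_B$ on $F$ is infinite cyclic and translates the fibers.

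The fiber subgroup $\langle z\rangle\cap\Gamma$ is characteristic in $E_B\cap\Gamma$, and $E_B/\langle z\rangle$ has no non-trivial finite normal subgroup. Hence $\psi$ carries $\langle z\rangle$ onto the corresponding kernel for $B'$. By (G2), there is an equivariant diffeomorphism $b\colon F\to F'$. If $F$ has boundary, we obtain $b$ by first adjoining to both groups the reflections in the boundary geodesics, which are matched by $P\mapsto P'$.

For $y\in F$, consider the affine maps from the fiber over $y$ to the fiber over $b(y)$ that conjugate $z$ to $\psi(z)$. They form an affine line. These lines form a bundle over $F$, on which $E_B/\langle z\rangle$ acts. The action on $F$ is proper, so averaging over finite stabilizers and using a partition of unity gives an invariant smooth section. This section is the required diffeomorphism.

\medskip
Make this choice for one block in each $E$-orbit, and extend equivariantly. It remains to match the maps along the planes. The stabilizer $E_P$ of a plane $P$ acts faithfully on $P$, and the action is conjugate to a crystallographic one. By (G2), we can choose an $E$-equivariant family of diffeomorphisms $a_P\colon P\to P'$. For a block $B$ adjacent to $P$, the group $E_B\cap E_P$ preserves the orientation of $P$. By (G3), we can alter the map on $B$ equivariantly near $P$ so that it equals $a_P\times\mathrm{id}$ on an invariant collar. The maps on the blocks now fit together.
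\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose first that $\Gamma$ is infinite. Extend $\theta$ to an isomorphism $\psi\colon E\to E'$ by $\psi(\wt g^{\,s})=\wt g'^{\,s'}$, and let $\wt h$ be given by Lemma~\ref{lemm:orb}. The point $\wt h(\wt x)$ is fixed by $\wt g'$.

The fixed point set of $\wt g'$ is a union of components of the preimage of $\wt k'$. The same holds for a power of $\wt g'$ of prime order, and the fixed point set of that power is connected by Smith theory. So $\wt h(\wt x)$ and $\wt x'$ lie on the same component. Take a $g'$-invariant vector field on $M'$ that is tangent to $\wt k'$ and nowhere zero on it. Its lifted flow commutes with $E'$ and moves $\wt h(\wt x)$ to $\wt x'$. We may therefore assume that $\wt h(\wt x)=\wt x'$, and then $\wt h$ descends to the required $h$.

Suppose next that $\Gamma$ is finite, so that (F3) applies. Regard $\Gamma$ as a subgroup of the unit quaternions $S^3$. Both $M$ and $M'$ are isometric to the homogeneous space $\Gamma\backslash S^3$. Identify them with it, ignoring orientations, so that both base points are $[1]$. The orientation-preserving isometries fixing $[1]$ are the conjugations by elements of the normalizer of $\Gamma$. They form a group $J$, which contains $g$ and $g'$ and embeds in $\mathrm{Aut}(\Gamma)$. It suffices to show that $\theta\in J$. Indeed, we then take $h=\theta$, and $hg^s=g'^{\,s'}h$ holds because it holds in $\mathrm{Aut}(\Gamma)$.

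For $\Gamma=Q_8$ or $T^*$, we have $J=\mathrm{Aut}(\Gamma)\cong S_4$. In particular, $\mathrm{Aut}(Q_8)$ acts trivially on $H_3(Q_8)$. For $\Gamma=I^*\cong SL_2(5)$, the group $J\cong A_5$ consists of the inner automorphisms and has index two in $\mathrm{Aut}(\Gamma)\cong PGL_2(5)$. Let the outer class act on $H_3(I^*)=\Z/120$ by multiplication by $d$. One representative preserves a Sylow $2$-subgroup $Q_8$, so $d\equiv1\pmod 8$. Another acts on a Sylow $5$-subgroup by squaring, so $d\equiv4\pmod5$. Hence $d\not\equiv\pm1\pmod{120}$. By assumption $\theta$ acts by $\pm1$, so $\theta\in J$.
\end{proof}

\section{Spun knots}\label{app:spun}

To complete the list, we treat $n=0$. The implication from (3) to (1) below is known \cite{Go76b}, and the rest can also be extracted from classical results on knot groups. Here it is a short consequence of Theorem~\ref{theo:quandle}.

\begin{theo}
For non-trivial $1$-knots $k$ and $k'$, the following are equivalent.
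\begin{enumerate}
\item[$(1)$] $\tau^0(k)\cong\tau^0(k')$.
\item[$(2)$] $Q(\tau^0(k))\cong Q(\tau^0(k'))$.
\item[$(3)$] $k'$ is obtained from $k$ by replacing some prime factors $k_i$ by $-k_i!$.
\end{enumerate}
Moreover, $\tau^0(k)$ is not equivalent to any $\tau^{n,s}(k')$ with $n\ge2$.
\end{theo}
\begin{proof}
The group of $\tau^n(k)$ is obtained from that of $\tau^0(k)$ by making $m^n$ central \cite{Ze}. Hence (2) gives $Q(\tau^3(k))\cong Q(\tau^3(k'))$, and (3) follows from Theorem~\ref{theo:quandle}. Spinning is additive, and $\tau^0(-k_i!)\cong\tau^0(k_i)$, so (3) implies (1). Clearly (1) implies (2).

Finally, $m^n$ is central in the group of $\tau^{n,s}(k')$. If it were central in the group of $\tau^0(k)$, then $m$ would be central in the group of $\tau^{n+1}(k)$, contradicting (F1).
\end{proof}

\end{document}
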